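\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\vnil}{\mathrm{VNil}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Int}{int}

\title[Hyperbolic-by-cyclic groups via the boundary action]
{The Farrell-Jones conjecture for\\ hyperbolic-by-cyclic groups\\
via the boundary action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Bestvina-Fujiwara-Wigglesworth
that $G\rtimes\Z$ satisfies the Farrell-Jones Conjecture whenever $G$ is a
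virtually torsion-free hyperbolic group. The proof is a coloring argument on
the Gromov boundary of $G$, and needs no structure theory of automorphisms
or of their mapping tori.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The conjecture of Farrell and Jones \cite{FJ}, FJC for short, says that the
algebraic $K$- and $L$-theory of a group ring is assembled from that of the
virtually cyclic subgroups. It implies the Borel conjecture in dimensions at
least five, and that torsion-free groups have trivial Whitehead group.
Throughout, FJC refers to the version with coefficients in additive
categories, as in \cite[Section 4]{BB}.

Hyperbolic groups satisfy FJC by work of Bartels, L\"uck and Reich
\cite{BLR1,BLR2,BL}. No general principle is available for passing from a
group to its extensions by $\Z$, but for hyperbolic groups Bestvina,
Fujiwara and Wigglesworth obtained the following result, of which we give a
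new proof.

\begin{theorem}[\cite{BFW}]\label{thm:intro}
If $\Phi$ is any automorphism of a virtually torsion-free hyperbolic group
$G$, then FJC holds for $G_\Phi=G\rtimes_\Phi\Z$, in both $K$-theory and
$L$-theory.
\end{theorem}

As they observed, this has a consequence for arbitrary extensions.

\begin{theorem}[\cite{BFW}]\label{thm:extensions}
Suppose that $\pi\colon\widetilde Q\to Q$ is an epimorphism whose kernel is
hyperbolic and virtually torsion-free. Then FJC in $K$-theory (resp.\
$L$-theory) for $Q$ implies the same for $\widetilde Q$.
\end{theorem}

The proof in \cite{BFW} has three cases. It uses JSJ decompositions for
one-ended groups, relative train tracks for polynomially growing
automorphisms, and the relative hyperbolicity theorem of Dahmani-Krishna
\cite{DK} for the rest. The cases are completed by the theorems of Knopf on
acylindrical actions \cite{Knopf} and of Bartels on relatively hyperbolic
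groups \cite{Bar}. Andrew, Guerch and Hughes \cite{AGH} reorganized the
argument and extended it to many relatively hyperbolic groups and to
one-ended groups with torsion, which we do not treat. Their proof also rests
on JSJ theory, on relative hyperbolicity of mapping tori \cite{DL}, and on
\cite{Knopf,Bar}.

None of these tools is used here, and all automorphisms are handled in the
same way. We check the criterion of Bartels-L\"uck-Reich directly, for an
action of $G_\Phi$ on a compactification with boundary $\partial G$. Besides
that criterion and FJC for $G$ itself, we need only classical topology and
the fact that $\Phi$ takes quasi-geodesics to quasi-geodesics.

The idea is to measure an element $gt^k$ of $G_\Phi$ in two ways, by its word
length and by its \emph{height} $k$. The criterion asks for colorings of the
boundary adapted to larger and larger finite subsets of $G_\Phi$, with a
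bounded number of colors. Placing markers along quasi-geodesic rays gives
colorings in which the number of colors depends on the heights involved but
not on the lengths (Proposition \ref{prop:color}). We are then free to use a
different length scale for each color, and this allows us to merge the colors
until their number no longer depends on the heights either (Lemma
\ref{lem:merge}).

Several ingredients are borrowed. The height zero case of Proposition
\ref{prop:color} is a topological counterpart of the theorem of
Naryshkin-Vaccaro \cite{NV} that $G\curvearrowright\partial G$ has finite
Borel asymptotic dimension, a notion that was introduced and applied to
polycyclic groups in \cite{CJMST}. Like them, we compare the action with a
shift along chosen rays. The markers come from the quasi-kernel theorem of
Chv\'atal-Lov\'asz \cite{CL}; see \cite{Wang} for its Borel version and
\cite{KST} for 3-colorings of the graph of a function. The merging step is
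modeled on marker lemmas such as the one in \cite{Szabo} and on the union
theorem for asymptotic dimension \cite{BD}. Covering short periodic orbits
separately goes back to Farrell-Jones and \cite{BLR1}, and the reduction to
dimension zero is in the spirit of \cite{KR}.

The paper is organized as follows. Section \ref{sec:background} recalls the
criterion and deduces Theorem \ref{thm:intro} from a statement about one
action, Theorem \ref{thm:main}. Section \ref{sec:charts} sets up the covers
we use and deals with fixed points. The boundary is treated in Section
\ref{sec:boundary}. The interior, which is much easier, is treated in Section
\ref{sec:interior}, where the proof of Theorem \ref{thm:main} is completed.
Section \ref{sec:extensions} derives Theorem \ref{thm:extensions}, and the
last section constructs the space on which $G_\Phi$ acts.

\section{Background}\label{sec:background}

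We refer to \cite{BH} for hyperbolic groups and to \cite{Eng} for dimension
theory. Families of subgroups are assumed to be closed under conjugation,
subgroups and finite index supergroups.

\subsection{Finitely amenable actions}
Let $\F$ be a family of subgroups of a group $\Gamma$. A subset $W$ of a
$\Gamma$-space is an \emph{$\F$-subset} if its stabilizer lies in $\F$ and
each translate of $W$ is equal to $W$ or disjoint from it.

\begin{definition}
An action $\Gamma\curvearrowright X$ is \emph{finitely $\F$-amenable} if there
is a number $N$ with the following property. For each finite $S\subset\Gamma$,
the space $\Gamma\times X$, with the diagonal action, has an invariant cover
by open $\F$-subsets, of multiplicity at most $N$, such that every set
$S\times\{x\}$ lies in a member of the cover.
\end{definition}

\subsection{The class $\AC(\vnil)$}
Let $\ac^0(\vnil)$ be the class of finitely generated virtually nilpotent
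groups. A group is in $\ac^{n+1}(\vnil)$ if it acts finitely $\F$-amenably on
a compact Euclidean retract (ER) for some family $\F\subset\ac^n(\vnil)$. The
union of these classes is denoted by $\AC(\vnil)$.

\begin{proposition}\label{prop:AC}
\begin{enumerate}[(i)]
\item Each class $\ac^n(\vnil)$ is closed under subgroups, finite index
supergroups and finite products, and its members satisfy FJC in $K$- and
$L$-theory \cite[Theorem 4.8 and Lemma 4.9]{BB}.
\item Hyperbolic groups lie in $\ac^1(\vnil)$ \cite{BLR1,BM}.
\end{enumerate}
\end{proposition}

\subsection{The action}
Unless we say otherwise, $G$ is now a nontrivial torsion-free hyperbolic
group, and
\[
\Gamma=G_\Phi=\langle G,t\mid tgt^{-1}=\Phi(g)\rangle .
\]
Fix a finite generating set of $G$, with word metric $d$. Adding $t$ to it
defines a word length $|\cdot|$ on $\Gamma$. The \emph{height} is the
homomorphism $h(gt^k)=k$, so $|h(\gamma)|\le|\gamma|$. Put
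\[
B(H,R)=\{\gamma\in\Gamma:\ |h(\gamma)|\le H,\ |\gamma|\le R\}.
\]
Let $\F$ be the family of those subgroups of $\Gamma$ that have a finite index
subgroup isomorphic to a subgroup of $G\times\Z$.

The following proposition is proved in Section \ref{sec:ER}.

\begin{proposition}\label{prop:ER}
The group $\Gamma$ acts by homeomorphisms on a compact ER
$X=Y\sqcup\partial G$, where $Y$ is open and invariant, $G$ acts freely and
properly on $Y$, and $gt^k$ acts on $\partial G$ by the boundary extension of
$u\mapsto g\Phi^k(u)$.
\end{proposition}

In particular a nontrivial element of $G$ fixes exactly two points of $X$,
and the stabilizer in $G$ of either point is infinite cyclic. Here is what we
shall prove.

\begin{theorem}\label{thm:main}
The action of $\Gamma$ on $X$ is finitely $\F$-amenable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
By Proposition \ref{prop:AC} we have $\F\subset\ac^1(\vnil)$, so Theorem
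\ref{thm:main} gives $G_\Phi\in\ac^2(\vnil)$ for torsion-free $G$ (the trivial
group needs no argument). A virtually torsion-free hyperbolic group $G$ is
finitely generated, so it has a torsion-free characteristic subgroup $G_0$ of
finite index. Then $G_0\rtimes_\Phi\Z$ has finite index in $G_\Phi$. By
Proposition \ref{prop:AC}(i), $G_\Phi$ lies in $\ac^2(\vnil)$ and satisfies
FJC.
\end{proof}

Thus we also recover the sharper conclusion $G_\Phi\in\AC(\vnil)$ of
\cite{BFW}.

\section{Charts}\label{sec:charts}

We first translate Theorem \ref{thm:main} into a statement about covers of
$X$, along the lines of dynamic asymptotic dimension \cite{GWY}. The letter
$r$ always denotes a positive integer.

\subsection{Labelings}
\begin{definition}
An \emph{$r$-labeling} of $A\subset X$ is a map $f\colon A\to V$ with finite
image, where $V$ is a $\Gamma$-set with stabilizers in $\F$, such that
\[
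f(\gamma x)=\gamma f(x)\qquad\text{whenever } |\gamma|\le r
\text{ and } x,\gamma x\in A .
\]
An \emph{$r$-chart} is an open subset of $X$ that has a locally constant
$r$-labeling.
\end{definition}

\begin{lemma}\label{lem:criterion}
If there is $N$ such that for every $r$ the space $X$ is covered by $N$
$r$-charts, then Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $S\subset\Gamma$ be finite. We may assume $1\in S$. Choose $r$ bounding
the lengths of the elements of $SS^{-1}$. For an $r$-chart $f\colon U\to V$
and $v\in V$, let
\[
W_v=\{(\gamma s,\gamma y):\ \gamma\in\Gamma,\ s\in S,\ y\in U,\
\gamma f(y)=v\}.
\]
These sets are open, $\gamma W_v=W_{\gamma v}$, and
$S\times\{y\}\subset W_{f(y)}$ for $y\in U$. They are also pairwise disjoint.
Indeed, if $(\gamma s,\gamma y)=(\gamma's',\gamma'y')$, then
$\gamma'^{-1}\gamma=s's^{-1}$ takes $y$ to $y'$, so
$\gamma f(y)=\gamma'f(y')$. Hence the nonempty $W_v$ are $\F$-subsets, and the
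$N$ charts together give the required cover.
\end{proof}

\begin{lemma}\label{lem:thicken}
Let $f$ be an $r$-labeling of $A$. Suppose that its fibers are all closed in
$X$, or all open in one $\Gamma$-invariant subspace of $X$. Then $A$ is
contained in an $r$-chart.
\end{lemma}

\begin{proof}
Write $A_v=f^{-1}(v)$ for $v\in f(A)$. If $|\gamma|\le r$ and $w\ne\gamma v$,
then $\gamma A_v$ and $A_w$ are disjoint. Under either hypothesis neither set
meets the closure of the other, so they have disjoint neighborhoods in the
metrizable space $X$. There are finitely many such triples $(\gamma,v,w)$, so
we can choose open sets $U_v\supset A_v$ with $\gamma U_v\cap U_w=\emptyset$
for all of them. Give $U_v$ the label $v$.
\end{proof}

\subsection{Fixed points}
For an integer $\rho\ge1$, let $\Fix_\rho$ be the closed set of points of $X$
that are fixed by some nontrivial element of length at most $\rho$.

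\begin{lemma}\label{lem:fixed}
For all $r$ and $\rho$, the set $\Fix_\rho$ is covered by two $r$-charts.
\end{lemma}

\begin{proof}
Let $n=\rho!$ and
$T=\{\gamma^{n/h(\gamma)}:|\gamma|\le\rho,\ \gamma\notin G\}$. All elements of
$T$ have height $n$, so
\[
B(0,\rho)\ \cup\ \{\tau'^{-1}\gamma\tau\gamma^{-1}:\ \tau,\tau'\in T,\
|\gamma|\le r\}
\]
is a finite subset of $G$. The points fixed by one of its nontrivial elements
form a finite set $P$. The stabilizer of a point of $P$ meets $G$ in an
infinite cyclic group, so it is virtually $\Z$ or $\Z^2$ and lies in $\F$.
Thus the inclusion $P\to\Gamma P$ is an $r$-labeling, and by Lemma
\ref{lem:thicken} $P$ lies in an $r$-chart $U$.

Let $A$ be the set of points outside $U$ that are fixed by an element of $T$.
It contains $\Fix_\rho\smallsetminus U$. Suppose that $|\gamma|\le r$ and that
$x,\gamma x\in A$ are fixed by $\tau,\tau'\in T$ respectively. Then
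$\tau'^{-1}\gamma\tau\gamma^{-1}$ fixes $\gamma x\notin P$, so
$\tau'=\gamma\tau\gamma^{-1}$. Taking $\gamma=1$ shows that each $x\in A$ is
fixed by a unique $f(x)\in T$. So $f$ is an $r$-labeling with closed fibers,
with values in the set of elements of height $n$ under conjugation. The
stabilizers are in $\F$, because the centralizer of such an element $\tau$
contains $C_G(\tau)\times\langle\tau\rangle$ with finite index. Apply Lemma
\ref{lem:thicken} again.
\end{proof}

Call $A\subset X$ \emph{$\rho$-free} if its closure in $X$ misses
$\Fix_\rho$. If $A$ is $(\rho+2D)$-free, then the union of its translates by
elements of length at most $D$ is $\rho$-free.

\subsection{Dimension zero}
\begin{lemma}\label{lem:zero}
Each of $\partial G$ and $Y$ is a finite union of $\Gamma$-invariant
zero-dimensional subspaces.
\end{lemma}

\begin{proof}
We show this for every invariant $X'\subset X$, by induction on
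$q=\dim X'<\infty$. Choose a countable basis of $X'$ whose members have
frontiers of dimension less than $q$. By the countable closed sum theorem, the
union of all translates of these frontiers is an invariant set of dimension
less than $q$. Its complement in $X'$ is invariant and has a basis of
relatively clopen sets.
\end{proof}

From now on $Z$ denotes one of these subspaces, and \emph{clopen} means clopen
in $Z$. We use two standard properties of dimension zero.
\begin{enumerate}[(Z1)]
\item Every finite open cover of a clopen set is refined by a finite clopen
partition.
\item If $C\subset O\subset X$, with $C$ closed and $O$ open, then there is a
clopen set containing $Z\cap C$ whose closure in $X$ lies in $O$.
\end{enumerate}
A \emph{piecewise translation} is a map from a clopen set to $Z$ that is given
by an element of $\Gamma$ on each piece of a finite clopen partition. Such
maps preserve clopen sets under images and preimages.

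\begin{lemma}\label{lem:kernel}
Let $A$ be clopen and $\rho$-free. For each $\gamma$ with $0<|\gamma|\le\rho$,
draw an arrow $x\to\gamma x$ for all $x$ in some clopen subset of
$A\cap\gamma^{-1}A$.
\begin{enumerate}[(i)]
\item There is a clopen $M\subset A$ such that no arrow joins two points of
$M$, and every point of $A$ has a directed path of length at most $2$ to $M$.
\item If at most one arrow leaves each point, then $A$ has a locally constant
$3$-coloring in which the ends of every arrow have different colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of the compact set $\overline A$ has a neighborhood that is
disjoint from its translates by the elements $\gamma$ in question. By (Z1)
there is a clopen partition $A=A_1\sqcup\dots\sqcup A_n$ with no arrow inside
any $A_i$. We prove (i) by induction on $n$, the case $n=0$ being trivial.
Delete $A_1$ and all points with an arrow into $A_1$, and let $M'$ be a
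solution for what remains. Form $M$ by adding to $M'$ those points of $A_1$
that have no arrow into $M'$. No arrow joins two points of $M$. Each point of
$A_1$ is at most one step from $M$, so each deleted point is at most two steps
from $M$.

For (ii), color a point by its directed distance to $M$. Along an arrow this
distance either drops by one, or changes from zero to a positive value.
\end{proof}

\subsection{Level functions}
Our remaining labelings take values in $\Gamma/G=\Z$, where every stabilizer
is $G\in\F$. A \emph{level function} on a clopen set $U$ is a locally constant
map $\ell\colon U\to\Z$. For $x,\gamma x\in U$, its \emph{defect} is
\[
\Delta(\gamma,x)=\ell(\gamma x)-\ell(x)-h(\gamma).
\]
The defect is additive under composition. With $r$ fixed, we say that $\ell$
is \emph{$R$-consistent} if for $|\gamma|\le R$ and $x,\gamma x\in U$ we
always have
\[
\Delta(\gamma,x)=0\qquad\text{or}\qquad|\Delta(\gamma,x)|>2r .
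\]

\begin{lemma}\label{lem:level}
If $U$ has an $r$-consistent level function with values in $[-kr,kr]$, where
$k$ is a positive integer, then $U$ is covered by $2k$ $r$-charts.
\end{lemma}

\begin{proof}
Cut the range into $2k$ intervals of length $r$. On the preimage of one
interval, $|\gamma|\le r$ implies $|\Delta(\gamma,x)|\le2r$, and hence
$\Delta(\gamma,x)=0$. So there $\ell$ is an $r$-labeling whose fibers are open
in $Z$, and Lemma \ref{lem:thicken} applies.
\end{proof}

\section{The boundary case}\label{sec:boundary}

In this section $Z\subset\partial G$, and we aim at the following statement.

\begin{proposition}\label{prop:boundary}
There is a number $n(Z)$ with this property: for every $r$ there is $\rho$
such that each $\rho$-free clopen subset of $Z$ is covered by $n(Z)$
$r$-charts.
\end{proposition}

\subsection{Rays}
Say that $p\in G$ is a \emph{step towards} $x\in\partial G$ if
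$d(p,y)<d(1,y)$ for all $y\in G$ in some neighborhood of $x$ in
$G\cup\partial G$. This is an open condition on $x$. By hyperbolicity, any
point far enough along a geodesic ray from $1$ to $x$ is a step towards $x$.
Compactness of $\partial G$ and (Z1) therefore give a locally constant map
$p\colon Z\to G$ with finite image such that $p(x)$ is a step towards $x$.
Define
\[
\sigma(x)=p(x)^{-1}x,\qquad
g_i(x)=p(x)\,p(\sigma x)\cdots p(\sigma^{i-1}x),\qquad g_0(x)=1 .
\]
Then $\sigma\colon Z\to Z$ is a piecewise translation and
$\sigma^ix=g_i(x)^{-1}x$.

For $i\le j$ and $y\in G$ close enough to $x$ we have
$d(g_j(x),y)\le d(g_i(x),y)-(j-i)$. With $\lambda=\max_x d(1,p(x))$ it follows
that
\[
j-i\ \le\ d(g_i(x),g_j(x))\ \le\ \lambda(j-i),
\]
and that the Gromov product of $g_j(x)$ and $y$ at $1$ is at least $j$. So the
sequences $(g_i(x))_i$ are uniform quasi-geodesic rays, and $g_i(x)\to x$.

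The next lemma says that of two points far out on asymptotic rays, one lies
behind the other. It is essential that the set $E$ does not depend on $R$.

\begin{lemma}\label{lem:behind}
For every $H\ge0$ there is a finite set $E\subset\Gamma$ with the following
property. For every $R$ there is an integer $L\ge1$ such that if
$\gamma\in B(H,R)$, $x\in Z$, $x'=\gamma x$ and $i,i'\ge L$, then
\[
\sigma^jx'\in E\,\sigma^ix\ \text{ for some } j\le i',\quad\text{or}\quad
\sigma^jx\in E\,\sigma^{i'}x'\ \text{ for some } j\le i .
\]
\end{lemma}

\begin{proof}
Write $\gamma=gt^k$, and put $a_j=g\Phi^k(g_j(x))$ and $b_j=g_j(x')$. These
are two quasi-geodesic rays converging to $x'$, with constants depending only
on $H$. Below, ``close'' means within a distance depending only on $H$. The
distance between $a_0=g$ and $b_0=1$ is bounded in terms of $R$, so by taking
$L$ large we can make $a_i$ and $b_{i'}$ as far from $[a_0,b_0]$ as we like.

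By the Morse lemma and thinness of the triangle $(a_0,b_0,x')$, both $a_i$ and
$b_{i'}$ are close to points of a geodesic ray $[b_0,x')$. If the point for
$a_i$ comes first, then $a_i$ is close to $[b_0,b_{i'}]$. Otherwise $b_{i'}$
is close to $[b_0,a_i]$, and hence to $[a_0,a_i]$, by thinness of the triangle
$(a_0,b_0,a_i)$. Using the Morse lemma again, we find $c=c(H)$ such that
$d(a_i,b_j)\le c$ for some $j\le i'$, or $d(a_j,b_{i'})\le c$ for some
$j\le i$. Since $\gamma g_j(x)=a_jt^k$, we have
\[
\sigma^lx'=b_l^{-1}a_jt^k\,\sigma^jx\qquad\text{for all } j,l .
\]
So we may take for $E$ the elements $ut^k$ with $u\in G$, $d(1,u)\le c$ and
$|k|\le H$, together with their inverses.
\end{proof}

\subsection{Coloring}
\begin{proposition}\label{prop:color}
For every $H\ge0$ there is a number $\kappa(H)$ with the following property.
For every $R$ there are $D$ and $\rho$ such that each $\rho$-free clopen set
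$A$ admits
\begin{itemize}
\item a locally constant coloring with $\kappa(H)$ colors, and
\item a piecewise translation $m\colon A\to Z$ by elements of $B(0,D)$,
\end{itemize}
for which the following holds. If $\gamma\in B(H,R)$ and $x,\gamma x\in A$
have the same color, then $\gamma\in G$ and $m(\gamma x)=m(x)$.
\end{proposition}

\begin{proof}
Take $E$ and $L$ from Lemma \ref{lem:behind}. Set $\kappa(H)=3^{2|E|}$ and
$D=\lambda(4L+1)$. Choose an integer $\rho_0\ge R+2D+\max_{e\in E}|e|$ and let
$\rho\ge\rho_0+2D$. Then the clopen set
$A'=\bigcup_{0\le i\le2L+1}\sigma^iA$ is $\rho_0$-free.

\emph{Step 1: markers.} Draw an arrow $y\to\sigma^iy$ whenever $1\le i\le L$
and both points lie in $A'$. Since $g_i(y)\ne1$, Lemma \ref{lem:kernel}(i)
applies. Call the points of the resulting set $M\subset A'$ \emph{markers}.
For $y\in Z$, let $m_1(y)$ and $m_2(y)$ be the first and second markers in the
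sequence $y,\sigma y,\dots,\sigma^{4L+1}y$, when these exist. Both maps are
piecewise translations by elements of $B(0,D)$.

If $x\in A$, the first marker occurs at a time $i_1\le2L$. As
$\sigma^{i_1+1}x\in A'$, the second occurs at a time $i_2\le4L+1$. Also
$i_2>i_1+L$, because no arrow joins two markers. So $m=m_2$ is defined on all
of $A$, and $m(x)=\sigma^ix$ for some $i>L$.

\emph{Step 2: colors.} For each pair $(e,\epsilon)\in E\times\{1,2\}$, form a
directed graph on $M$ by drawing an arrow $y\to m_\epsilon(ey)$ whenever this
point is defined and different from $y$. The map $y\mapsto m_\epsilon(ey)$ is
a piecewise translation by elements of length at most $\rho_0$. Since $M$ is
$\rho_0$-free, the arrows occur exactly on the pieces where that element is
nontrivial. So Lemma \ref{lem:kernel}(ii) gives a $3$-coloring of this graph.
The product of these $2|E|$ colorings is a coloring of $M$ with $\kappa(H)$
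colors. Give $x\in A$ the color of $m(x)$.

\emph{Step 3: verification.} Let $\gamma\in B(H,R)$, and suppose that $x$ and
$x'=\gamma x$ are points of $A$ of the same color. Write $m(x)=\sigma^ix$ and
$m(x')=\sigma^{i'}x'$ as in Step 1. By Lemma \ref{lem:behind}, after possibly
exchanging $x$ and $x'$, we have $\sigma^jx'=e\,m(x)$ for some $e\in E$ and
$j\le i'$. The sequence $\sigma^jx',\dots,\sigma^{i'}x'$ ends with a marker
and contains at most one other. Hence
\[
m(x')=m_\epsilon(e\,m(x))\qquad\text{for some }\epsilon\in\{1,2\}.
\]
The markers $m(x)$ and $m(x')$ have the same color, so they are equal. Now
$g_{i'}(x')^{-1}\gamma\,g_i(x)$ fixes $m(x)$ and has length at most $R+2D$. It
is therefore trivial, and $\gamma\in G$.
\end{proof}

\subsection{Merging colors}
Fix $r$. We build a level function one color at a time. A fiber of $m$ will
adopt a level from the part already built if a suitable one is nearby, and
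will otherwise get level zero.

\begin{lemma}\label{lem:merge}
Let $U$ and $A$ be disjoint clopen sets, and let $m\colon A\to Z$ be a
piecewise translation by elements of $B(0,D)$. Assume that
\begin{equation}\label{eq:sep}
\gamma\in B(4r,R),\ \ x,\gamma x\in A\quad\Longrightarrow\quad
\gamma\in G\ \text{ and }\ m(\gamma x)=m(x).\tag{$*$}
\end{equation}
Then every $(3R+4D)$-consistent level function $\ell\colon U\to[-2r,2r]$
extends to an $R$-consistent level function $U\cup A\to[-2r,2r]$.
\end{lemma}

\begin{proof}
Call the fibers of $m$ \emph{cells}. Two points of a cell differ by an element
of $B(0,2D)$. Say that an integer $j\in[-2r,2r]$ is \emph{offered} to a cell
if
\[
j=\ell(\gamma x)-h(\gamma)
\]
for some $x$ in the cell and some $\gamma$ with $|\gamma|\le R$ and
$\gamma x\in U$. On each cell let $\ell$ be the least integer offered to it.
If none is offered, call the cell \emph{new} and put $\ell=0$ on it. The
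points $x\in A$ that witness an offer of $j$ form a clopen set $P_j$, and
$m^{-1}(m(P_j))$ is clopen, so $\ell$ is locally constant.

Let $|\gamma|\le R$ and $x,\gamma x\in U\cup A$. We consider two cases.

\emph{Case 1: neither point lies in a new cell.} By construction there is
$\eta$ with $|\eta|\le R+2D$, $\eta x\in U$ and $\Delta(\eta,x)=0$; if
$x\in U$ we take $\eta=1$. Choose $\eta'$ in the same way for $\gamma x$. Then
\[
\Delta(\gamma,x)=\Delta(\eta'\gamma\eta^{-1},\eta x).
\]
The right side is a defect within $U$, for an element of length at most
$3R+4D$. So it is zero or has absolute value greater than $2r$.

\emph{Case 2: one of the points lies in a new cell.} By symmetry we may assume
it is $x$, so that $\Delta(\gamma,x)=\ell(\gamma x)-h(\gamma)$. Suppose
$|\Delta(\gamma,x)|\le2r$. If $\gamma x$ were in $U$, this number would be
offered to the cell of $x$. So $\gamma x\in A$. Moreover $|h(\gamma)|\le4r$,
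so by \eqref{eq:sep} $h(\gamma)=0$ and $\gamma x$ lies in the cell of $x$.
Thus $\Delta(\gamma,x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundary}]
We show that $n(Z)=4\kappa(0)$ works. Given $r$, let $K=\kappa(4r)$. Write
$D(R)$ for the constant $D$ of Proposition \ref{prop:color} with $H=0$, and
define scales $R_1\ge\dots\ge R_K$ by
\[
R_K=r,\qquad R_{k-1}=3R_k+4D(R_k).
\]
This is not circular, because $K$ does not depend on any length scale. Choose
$\rho$ large enough for Proposition \ref{prop:color} with each of the
parameter pairs $(4r,R_1)$ and $(0,R_1),\dots,(0,R_K)$.

Let $A$ be clopen and $\rho$-free. The pair $(4r,R_1)$ gives a partition of
$A$ into color classes $A_1,\dots,A_K$. The pair $(0,R_k)$, applied to $A_k$,
gives a partition of $A_k$ into classes $A_{k,i}$, $1\le i\le\kappa(0)$, and a
piecewise translation $m$ on $A_k$ by elements of $B(0,D(R_k))$. Each
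$A_{k,i}$ satisfies \eqref{eq:sep} with $R=R_k$: the first coloring shows that
$\gamma\in G$, and then the second shows that $m(\gamma x)=m(x)$.

Fix $i$. Starting from the empty set and applying Lemma \ref{lem:merge} for
$k=1,\dots,K$, we get an $R_k$-consistent level function on
$A_{1,i}\cup\dots\cup A_{k,i}$ with values in $[-2r,2r]$. For $k=K$ it is
$r$-consistent, so by Lemma \ref{lem:level} the set $\bigcup_kA_{k,i}$ is
covered by four $r$-charts. These $\kappa(0)$ sets cover $A$.
\end{proof}

\section{The interior case}\label{sec:interior}

On $Y$ the group $G$ acts properly, and one application of Lemma
\ref{lem:kernel} is enough.

\begin{proposition}\label{prop:interior}
Let $Z\subset Y$, and let $C\subset Y$ be compact. For every $r$ there is
$\rho$ such that each $\rho$-free clopen subset of $Z$ contained in $C$ is
covered by eight $r$-charts.
\end{proposition}

\begin{proof}
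We may assume $C\neq\emptyset$. By properness, the symmetric set
\[
T=\{\gamma\in\Gamma:\ |h(\gamma)|\le2r,\ \gamma C\cap C\ne\emptyset\}
\]
is finite. Let $\rho$ bound the lengths of its elements, and let $A$ be as in
the statement. Draw an arrow $x\to\gamma x$ whenever
$\gamma\in T\smallsetminus\{1\}$ and $x,\gamma x\in A$, and take $M$ from
Lemma \ref{lem:kernel}(i). Each $x\in A$ can be written as $\eta w$ with
$w\in M$ and $\eta\in T^2$. Use the first such $\eta$ in a fixed ordering of
$T^2$, and set $\ell(x)=h(\eta)$. This is a level function with values in
$[-4r,4r]$.

Suppose $x=\eta w$ and $\gamma x=\eta'w'$ are two points of $A$ written in
this way. Then $\eta'^{-1}\gamma\eta$ takes $w$ to $w'$ and has height
$-\Delta(\gamma,x)$. If $|\Delta(\gamma,x)|\le2r$, this element lies in $T$.
It is then trivial, since no arrow joins $w$ to $w'$, and so
$\Delta(\gamma,x)=0$. Hence $\ell$ is $r$-consistent and Lemma \ref{lem:level}
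applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix decompositions of $\partial G$ and $Y$ as in Lemma \ref{lem:zero}, and let
$r$ be given. Choose $\rho$ as in Proposition \ref{prop:boundary} for all
pieces of $\partial G$. By Lemma \ref{lem:fixed}, $\Fix_\rho$ lies in a union
$O$ of two $r$-charts. For each piece $Z$ of $\partial G$, (Z2) gives a
$\rho$-free clopen set containing $Z\smallsetminus O$, and $n(Z)$ further
$r$-charts cover it.

We have now covered $\partial G$, so the uncovered part of $X$ is a compact
set $C_0\subset Y$. Let $C\subset Y$ be a compact neighborhood of $C_0$, and
choose $\rho'$ as in Proposition \ref{prop:interior} for $C$ and all pieces of
$Y$. Cover $\Fix_{\rho'}$ by a union $O'$ of two $r$-charts. For each piece
$Z$ of $Y$, (Z2) gives a $\rho'$-free clopen set that lies in $C$ and contains
$(Z\cap C_0)\smallsetminus O'$. Eight more $r$-charts cover it.

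The total number of charts does not depend on $r$, so Lemma
\ref{lem:criterion} finishes the proof.
\end{proof}

\section{Extensions}\label{sec:extensions}

For completeness we recall from \cite{BFW} how the second theorem of the
introduction follows.

\begin{proof}[Proof of Theorem \ref{thm:extensions}]
Let $G=\ker\pi$. By \cite[Theorem 2.7]{BFL}, FJC passes from $Q$ to
$\widetilde Q$ provided that it holds for $\pi^{-1}(V)$ for every virtually
cyclic $V<Q$. Such a preimage has a finite index subgroup of the form $G$ or
$G\rtimes\Z$. It therefore belongs to $\ac^2(\vnil)$, by the proof of Theorem
\ref{thm:intro} and Proposition \ref{prop:AC}, and so it satisfies FJC.
\end{proof}

\section{Proof of Proposition \ref{prop:ER}}\label{sec:ER}

We realize $\Phi$ by a homeomorphism of a compact aspherical manifold with
boundary. This is the classical thickening argument (see \cite{Wall}), which
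applies because $\Wh(G)=0$ for torsion-free hyperbolic groups \cite{BLR2}. We
refer to \cite{RS} for general position, regular neighborhoods and the
$s$-cobordism theorem.

Subdividing the quotient of a Rips complex gives a finite aspherical
simplicial complex $\Sigma$ with fundamental group $G$. Embed $\Sigma$ in
$\R^n$, where $n=2\dim\Sigma+4\ge6$, and let $W$ be a regular neighborhood. By
general position, a map $\Sigma\to\Sigma$ inducing $\Phi$ is homotopic in $W$
to a PL embedding $f\colon\Sigma\to\Int W$. Let $W'\subset\Int W$ be a regular
neighborhood of $f(\Sigma)$. Since $n\ge2\dim\Sigma+2$, any two PL embeddings
of $\Sigma$ in $\R^n$ are ambient isotopic \cite{Gug}. By uniqueness of
regular neighborhoods, $f$ therefore extends to a homeomorphism $W\to W'$.

The inclusion $W'\subset W$ is a homotopy equivalence. As $\Sigma$ and
$f(\Sigma)$ have codimension at least $3$, the inclusions of $\partial W'$,
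$\partial W$ and $W\smallsetminus\Int W'$ into $W$ are isomorphisms on
$\pi_1$. Excision and duality in the universal cover now show that
$W\smallsetminus\Int W'$ is an $h$-cobordism. It is a product, because
$\Wh(G)=0$. So the inclusion $W'\subset W$ is homotopic to a homeomorphism,
and the composition $W\to W'\to W$ is a homeomorphism inducing the outer class
of $\Phi$.

Let $Y$ be the universal cover of $W$. A suitable lift $t\colon Y\to Y$ of our
homeomorphism satisfies $tgt^{-1}=\Phi(g)$ for all $g\in G$, so $\Gamma$ acts
on $Y$. Whenever $G$ acts freely and cocompactly by simplicial automorphisms
on a contractible complex, the Gromov compactification of that complex is a
compact ER. This is the theorem of Bestvina-Mess \cite{BM} for the Rips
complex, and follows in general by boundary swapping \cite[Lemma 1.4]{Bes};
see also \cite{GM}. So $X=Y\cup\partial G$ is a compact ER. Finally, under an
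orbit map $G\to Y$ the homeomorphism $t$ agrees with $\Phi$ up to bounded
error. It is thus a quasi-isometry, and extends to a homeomorphism of $X$ that
acts on $\partial G$ as $\Phi$ does. \qed

\end{document}
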